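# A short proof that scaffolding automata characterise parsing expression grammars

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Loff, Moreira and Reis that a language has a parsing expression grammar (PEG) exactly when its reverse is decided by a scaffolding automaton.

To pass from a grammar to an automaton, we let the automaton run the grammar's own recognition procedure, with one recursive call replaced by a look-up. To pass back, we tabulate the automaton against a finite set of lookaheads, using a single rule scheme. Each direction is verified by one induction on the length of the input. Neither uses a normal form or any outside result, and both are effective.

**Contents**

1. Introduction
2. Preliminaries
3. An Illustrative Example
4. Scaffolding Automata
   - 4.1 Formal Definition
   - 4.2 The Example, Revisited
   - 4.3 Equivalence with PEGs
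5. An Application

## 1. Introduction

Ford [4] introduced parsing expression grammars as a way of specifying a language by a recursive-descent parser for it. They descend from the top-down parsing systems of Birman and Ullman [1, 2]. Like those systems, they can be parsed in linear time by tabulating the result of every non-terminal at every input position [2, 3].

Loff, Moreira and Reis [6] turned this table into a machine model, the *scaffolding automaton*. Their main result [6, Theorem 16] is that these automata decide exactly the reverses of PEG languages. From it they obtained a P-complete PEG language and the impossibility of a pumping lemma. Rubtsov and Chudinov [7] later characterised PEGs by a different model, based on pushdown automata. Recently, Kim and Park [5] used scaffolding automata to show that some context-free language has no PEG, and that PEG languages are not closed under reversal. With this much resting on the characterisation, it is natural to ask:

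> *How little does it take to prove that PEGs and scaffolding automata are equivalent?*

The proof in [6] programs each model in the other, feature by feature. We show that most of this programming can be dropped.

| | Proof in [6] | Proof given here |
|---|---|---|
| **Grammar to automaton** | | |
| Preparation | rewrite the grammar into seven rule forms | none |
| Transition | programmed by cases on the rule form | the recognition procedure itself, with a look-up |
| Termination and distance | an argument about cyclic dependencies, and a separate induction | one bound on the nesting of calls |
| **Automaton to grammar** | | |
| Preparation | make the initial state non-recurring | none |
| Non-terminals | for states, labels, paths and neighbourhoods | for edges and state–label pairs |
| Rule schemes, apart from acceptance | nine | one |

The underlying correspondence is not ours. Identifying edges with entries of the Birman–Ullman table is due to [6], as is inspecting a scaffold by lookaheads that first consume a symbol. Answering recursive calls from stored results is the memoisation used in packrat parsing [3]. Our contribution is the shorter constructions and their verification. Kim and Park [5, Remark 2.11] report a Lean proof of both directions in an accompanying artifact. We have not examined that artifact, so our comparison is with [6], the only prose proof we know.

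Section 2 defines PEGs, and Section 3 shows the idea on an example. Section 4 defines scaffolding automata and proves the theorem, the whole argument being in Section 4.3. Section 5 records that the translations are effective.

## 2. Preliminaries

**Notation.** We write $\lambda$ for the empty string, $x^r$ for the reverse of $x$, and $[d)=\{0,\dots,d-1\}$. Alphabets are finite and do not contain the symbol $\varnothing$. This symbol stands for failure in a grammar, and for a missing edge or label in a scaffold.

**Definition 1.** Let $\Sigma$ and $\mathsf{NT}$ be disjoint alphabets, of *terminals* and *non-terminals*. *Parsing expressions* are built from their elements and the constants $\varepsilon$ and $\mathsf{FAIL}$ by the operations $!f$, $\&f$, $f/g$ and $fg$. A *parsing expression grammar* is a tuple $\mathcal G=\langle\Sigma,\mathsf{NT},R,S\rangle$, where $S\in\mathsf{NT}$ and $R$ assigns an expression to each non-terminal. We write $A\leftarrow e$ for $R(A)=e$.

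**Definition 2 (Recognition).** For a string $x\in\Sigma^*$ and an expression $e$, let $x\cdot e$ be the value returned by Algorithm 1. It is either a suffix of $x$, and then $e$ *succeeds* on $x$, or it is $\varnothing$, and then $e$ *fails* on $x$. If the algorithm does not halt, $x\cdot e$ is undefined.

```
Algorithm 1: computing x·e

1  e = ε       return x
2  e = FAIL    return ∅
3  e = a ∈ Σ   if x = ay for some y, return y; else return ∅
4  e = A ∈ NT  return x·R(A)
5  e = !f      z := x·f;  if z = ∅, return x;    else return ∅
6  e = &f      z := x·f;  if z = ∅, return ∅;    else return x
7  e = f/g     z := x·f;  if z = ∅, return x·g;  else return z
8  e = fg      z := x·f;  if z = ∅, return ∅;    else return z·g
```

☞ This is the procedure of [6], except that it returns the unconsumed suffix instead of the consumed prefix, as in [5, 7]. The only call that can be made on a string other than $x$ is the call $z\cdot g$ in line 8.

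Sequence and choice are associative, so we omit brackets. An empty sequence means $\varepsilon$.

**Definition 3.** A grammar is *total* if $x\cdot e$ is defined for all $x$ and $e$. Its language is then $\mathcal L(\mathcal G)=\{x\mid x\cdot S=\lambda\}$. The class of these languages is $\mathsf{PEG}$.

## 3. An Illustrative Example

Birman [1] showed that top-down parsers can recognise the strings whose length is a power of two. A rule that does this, adapted from [6], is
$$H\leftarrow a\,H\,a\ /\ a\,a .$$
It fails on $\lambda$ and on $a$. For $n\ge2$ we have $a^n\cdot H=a^{s(n)}$, where

| $n$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|
| $s(n)$ | 0 | 1 | 0 | 3 | 2 | 1 | 0 | 7 |

Think of $x\cdot a$ and $x\cdot H$ as two pointers stored at the string $x$. To compute $(ay)\cdot H$, start at $y$, follow the $H$-pointer, and then follow the $a$-pointer. If this fails, follow just the $a$-pointer from $y$.

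The recursion can be arbitrarily deep, but once the pointers of shorter strings are known, each new pointer is found by a short walk from $y$. We will see that the same holds for every total grammar.

## 4. Scaffolding Automata

A scaffolding automaton builds a pointer structure of this kind, one node for each input symbol. It chooses the pointers of each new node by exploring a bounded distance from the previous node, and it never alters an old node.

### 4.1. Formal Definition

The following definitions are those of [6], in lighter notation.

**Definition 4 (Scaffold).** A *$(d,\Gamma)$-scaffold* has nodes $0,\dots,t$, where $0$ is the *base* and $t$ the *top*. Each node $v$ has a label $\ell(v)\in\Gamma\cup\{\varnothing\}$ and, for each $i\in[d)$, an edge $v[i]\in\{0,\dots,v\}\cup\{\varnothing\}$.

A *path* is a finite sequence $p=(i_1,\dots,i_m)$ over $[d)$. We put $v[p]=v[i_1]\cdots[i_m]$, with $\varnothing[i]=\varnothing$, so the empty path leads from $v$ to $v$. The path is *valid from $v$* if $v[p]\neq\varnothing$.

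**Definition 5 (Neighbourhood).** Put $N_j(\varnothing)=\varnothing$, and for a node $v$ put
$$N_0(v)=\ell(v),\qquad N_{j+1}(v)=\bigl(\ell(v),N_j(v[0]),\dots,N_j(v[d-1])\bigr).$$
These trees lie in the finite sets $\mathcal N_0=\Gamma\cup\{\varnothing\}$ and $\mathcal N_{j+1}=\mathcal N_0\times(\mathcal N_j\cup\{\varnothing\})^d$.

☞ The tree $N_k(v)$ is determined by which paths of length at most $k$ are valid from $v$, together with the labels at their ends. Conversely, it shows this information for all paths of length less than $k$. (At length exactly $k$, an unlabelled node looks like a missing one.)

**Definition 6 (Scaffolding automaton).** A *scaffolding automaton* is a tuple $\mathcal A=\langle\Sigma,d,\Gamma,k,Q,\delta,q_0,F\rangle$. It has alphabets $\Sigma$ and $\Gamma$, a *degree* $d\ge1$, a *distance* $k\ge0$, a finite set of states $Q$ with $q_0\in Q$ and $F\subseteq Q$, and a transition function
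$$\delta:Q\times\Sigma\times\mathcal N_k\to Q\times\Gamma\times I^d .$$
Here $I=[d)^{\le k}\cup\{\mathsf{SELF},\varnothing\}$ is the set of *instructions*.

The automaton starts in state $q_0$, with a single node whose label and edges are all $\varnothing$. Suppose it reads $\sigma$ in state $q$ with top $t$, and
$$\delta(q,\sigma,N_k(t))=(q',\gamma,m_0,\dots,m_{d-1}).$$
It then enters state $q'$ and adds a node $t+1$ with label $\gamma$. Edge $i$ of this node is the value that $m_i$ *points to*: $\mathsf{SELF}$ points to $t+1$, $\varnothing$ points to $\varnothing$, and a path $p$ points to $t[p]$. The automaton *decides* the set of inputs after which its state is in $F$.

**Naming nodes by suffixes.** In the run on $x^r$, node $j$ is the top when the automaton has read $z^r$, where $z$ is the suffix of $x$ of length $j$. We call this node $z$. Its label and edges never change, so they depend on $z$ alone. We write $q(z)$ for the state reached on $z^r$.

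With these names, the base is $\lambda$, and it is the only unlabelled node. Reading $\sigma$ with top $y$ creates the node $\sigma y$. An edge $x[i]$ is a suffix of $x$ or $\varnothing$, just as $x\cdot e$ is.

### 4.2. The Example, Revisited

The pointers of Section 3 are built by an automaton of distance 3 with two edges, named $a$ and $H$. The instruction for edge $a$ is always the empty path. The instruction for edge $H$ is the path $(H,a)$ if that path is valid, and the path $(a)$ otherwise. The automaton accepts when this instruction points to the base, which happens after $2,4,8,\dots$ symbols.

### 4.3. Equivalence with PEGs

**Theorem 7** (Loff, Moreira and Reis [6]). For every $L\subseteq\Sigma^*$, we have $L\in\mathsf{PEG}$ if and only if some scaffolding automaton decides $L^r$.

***Proof of Theorem 7, necessary direction.*** Let $\mathcal G=\langle\Sigma,\mathsf{NT},R,S\rangle$ be a total grammar for $L$. Let $D$ consist of its non-terminals and all sub-expressions of its rules. A call of Algorithm 1 with an expression in $D$ only makes calls with expressions in $D$.

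Our automaton has degree and distance both equal to $d=|D|$, and its edges are named by the members of $D$. It has one label and two states, one of them accepting. It starts in the accepting state if and only if $\lambda\cdot S=\lambda$.

*The transition.* Suppose the automaton reads $\sigma$ with top $y$, and let $x=\sigma y$. To obtain the instruction for edge $e$, run Algorithm 1 on $x$ and $e$, recording each value as an instruction that points to it. Thus $x$ is recorded as $\mathsf{SELF}$, the value $y$ in line 3 as the empty path, and $\varnothing$ as $\varnothing$. The tests "$z=\varnothing$" refer to the value pointed to, so an invalid path counts as failure. We make two changes to the algorithm.

- **(a) Look-up.** If $z$ is recorded as a path $p$, the call $z\cdot g$ in line 8 is not executed. Its answer is taken to be $p$ if $z=\lambda$ and $\lambda\cdot g=\lambda$. Otherwise its answer is $p$ extended by the edge $g$.
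- **(b) Cut-off.** If more than $d$ calls are ever open at once, the run is abandoned, with answer $\varnothing$.

The new state is accepting if and only if the instruction obtained for $S$ points to the base.

*This is a legal transition function.* The run terminates by (b), since each call makes at most two sub-calls. A call returns $\mathsf{SELF}$, $\varnothing$, the empty path, or the answer of one of its sub-calls extended by at most one edge. So by (b), every path that arises has length less than $d$.

Apart from fixed facts about $\mathcal G$, the transition consults only $\sigma$, and whether such paths are invalid or end at the unlabelled node. It can therefore be carried out from $\sigma$ and $N_d(y)$ alone, and the same recipe defines $\delta$ on all of $\mathcal N_d$.

**Claim 8.** If $x\ne\lambda$, $e\in D$, and $x\cdot e$ is defined, then $x[e]=x\cdot e$.

We use induction on $|x|$, and compare the run above, step by step, with the true computation of $x\cdot e$. A look-up replaces a halting call $z\cdot g$, where $z=y[p]$ is shorter than $x$. Its answer points to the right value:

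- If $z\ne\lambda$, the extended path points to $z[g]$, which is $z\cdot g$ by induction.
- If $z=\lambda$ and $\lambda\cdot g=\lambda$, then $p$ points to $\lambda$.
- If $z=\lambda$ and $\lambda\cdot g=\varnothing$, the extended path points to $\varnothing$, as the base has no edges.

So the run agrees with the true computation unless it is cut off. All the calls it executes are on the same string $x$. If $d+1$ of them were open at once, two would have the same expression. The true computation would then contain a call nested inside an identical call, and would never halt. Hence the run is not cut off, and the claim follows.

Taking $e=S$, the automaton accepts $x^r$ if and only if $x\cdot S=\lambda$. For $x=\lambda$ this holds by the choice of initial state. So the automaton decides $L^r$. ∎

***Proof of Theorem 7, sufficient direction.*** Let $\mathcal A=\langle\Sigma,d,\Gamma,k,Q,\delta,q_0,F\rangle$ decide $L^r$, so that $x\in L$ if and only if $q(x)\in F$. Call the pair $(q(x),\ell(x))$ the *colour* of $x$. We take a non-terminal $E_i$ for each $i\in[d)$, and a non-terminal $T_c$ for each $c\in Q\times(\Gamma\cup\{\varnothing\})$. Our aim is that
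$$x\cdot E_i=x[i],\qquad x\cdot T_c=\begin{cases}x&\text{if $x$ has colour $c$,}\\ \varnothing&\text{otherwise.}\end{cases}\tag{$*$}$$
For a path $p=(i_1,\dots,i_m)$, let $E_p$ abbreviate the sequence $E_{i_1}\cdots E_{i_m}$.

*Views.* A *probe* is one of the finitely many expressions $\sigma E_pT_c$ with $\sigma\in\Sigma$ and $|p|\le k$. The *view* of a string $x$ is the following set of probes, defined from the automaton alone:
$$V(x)=\{\,\sigma E_pT_c\mid x=\sigma y\text{ for some $y$, and $y[p]$ is a node of colour $c$}\,\}.$$
The view of $\lambda$ is empty. If $x=\sigma y$, then $V(x)$ has one probe for each path of length at most $k$ that is valid from $y$, including the empty path. From these probes we read off $\sigma$, $q(y)$ and $N_k(y)$. Then $\delta$ gives the colour of $x$ and the instructions for its edges. So the following expressions depend on $x$ only through $V=V(x)$:

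- $M(T_c,V)$ is $\varepsilon$ if $x$ has colour $c$, and $\mathsf{FAIL}$ otherwise.
- $M(E_i,V)$ is $\varepsilon$, $\mathsf{FAIL}$ or $\sigma E_p$, according as the instruction for edge $i$ of $x$ is $\mathsf{SELF}$, $\varnothing$ or a path $p$. For $x=\lambda$ it is $\mathsf{FAIL}$.

We apply the same reading to every set $V$ of probes. If it breaks down, then $V$ is not a view, and we let these expressions be $\mathsf{FAIL}$.

*The rule.* For a set $V$ of probes, let $\mathsf{Is}(V)$ be the sequence consisting of $\&\pi$ for each probe $\pi\in V$ and $!\pi$ for each probe $\pi\notin V$. Let $V_1,\dots,V_n$ list all sets of probes. Each non-terminal $A$ among the $E_i$ and $T_c$ has the rule
$$A\ \leftarrow\ \mathsf{Is}(V_1)\,M(A,V_1)\ /\ \cdots\ /\ \mathsf{Is}(V_n)\,M(A,V_n).$$

**Claim 9.** For every $x$, the values $x\cdot E_i$ and $x\cdot T_c$ are defined and satisfy $(*)$.

We use induction on $|x|$. In the rule, non-terminals occur only inside expressions $\sigma E_p$ and $\sigma E_pT_c$. They are therefore called only on strings shorter than $x$, where they halt and satisfy $(*)$. It follows that $x\cdot(\sigma E_p)$ is $y[p]$ if $x=\sigma y$, and is $\varnothing$ if $x$ does not begin with $\sigma$.

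So the probes that succeed on $x$ are exactly those in $V(x)$. Thus $\mathsf{Is}(V(x))$ succeeds without consuming anything, and every other $\mathsf{Is}(V)$ fails. Hence $x\cdot A=x\cdot M(A,V(x))$, which by the definition of $M$ is the value required by $(*)$. This proves the claim.

Finally, let $c_1,\dots,c_j$ be the colours whose state is in $F$, and let $\Sigma=\{\sigma_1,\dots,\sigma_s\}$. Add a start symbol $S$ and a non-terminal $Z$, with the rules
$$S\leftarrow(T_{c_1}/\cdots/T_{c_j}/\mathsf{FAIL})\,Z,\qquad Z\leftarrow\sigma_1Z/\cdots/\sigma_sZ/\varepsilon .$$
Since $Z$ consumes any input entirely, $x\cdot S$ is $\lambda$ if $q(x)\in F$ and $\varnothing$ otherwise. Every non-terminal halts on every string, and hence so does every expression. The grammar is therefore total, and its language is $L$. ∎

## 5. An Application

The proof in [6] that PEGs have no pumping lemma needs the translation into grammars to be effective. Our second construction is effective as written.

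Our first construction needs to know which $g\in D$ satisfy $\lambda\cdot g=\lambda$, and this is decidable. Every call in the computation of $\lambda\cdot g$ is on the string $\lambda$, so the computation halts if and only if it never has more than $d$ calls open at once.

Composing the two constructions recovers a conversion stated in [6, Section 2].

**Corollary 10.** There is an algorithm that turns any PEG $\mathcal G$, total or not, into a total PEG $\mathcal G'$ without left recursion and with the following property. Whenever $x\cdot S$ is defined in $\mathcal G$, we have $x\in\mathcal L(\mathcal G')$ if and only if $x\cdot S=\lambda$.

*Proof.* Neither the first construction nor Claim 8 uses totality. So the automaton built from $\mathcal G$ answers correctly on $x^r$ whenever $x\cdot S$ is defined. Let $\mathcal G'$ be the grammar built from that automaton. In $\mathcal G'$, only the start rule calls a non-terminal before consuming a symbol, and no rule calls the start symbol. Hence there is no left recursion. ∎

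In particular, Theorem 7 remains true if totality is weakened to halting of the start symbol on every input, or strengthened to the absence of left recursion.
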